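\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\gel}{\operatorname{gel}}

\title{The largest Bruhat hypercubes and the largest $d$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest dimension of a Bruhat interval in $S_n$ that is a hypercube equals the largest Kazhdan--Lusztig $d$-invariant in $S_n$, as suggested by Ellenberg, Libedinsky, Plaza, Simental and Williamson. For $2^k\le n<2^{k+1}$ we show that this number is
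$(k-1)n/2+n^2/2^{k+1}-O(\sqrt n)$.
The error vanishes exactly when the main term is an integer, it is $O(\log n)$ away from the powers of $2$, and it has order $\sqrt n$ infinitely often. When $n$ is a power of $2$, the dyadically well-distributed permutations form the only extremal interval. As consequences we obtain the same estimates for the maximal number of frozen variables of an open Richardson variety in type $A$, and the second-order term in the extremal problem for good edge-labellings.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q(n)$ be the largest dimension of an interval in the Bruhat order of $S_n$ that is isomorphic to a hypercube. The study of $Q(n)$ goes back to Reading \cite{Reading}, who gave a linear lower bound. Ellenberg, Libedinsky, Plaza, Simental and Williamson \cite{ELPSW} showed that the dyadically well-distributed permutations in $S_{2^m}$ form a hypercube $[x_m,y_m]$ of dimension $m2^{m-1}$. Here $x_m$ reverses the $m$ binary digits of its argument, and $y_m$ reverses and complements them. Klein \cite{Klein} then proved $Q(n)\le \frac n2\log_2 n$, so that $Q(2^m)=m2^{m-1}$.

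In this paper we treat every $n$ and every interval. Put
\[
f(n)=\max\{d_{x,y}\mid x\le y \text{ in } S_n\},
\]
where $-d_{x,y}$ is the second-highest coefficient of the Kazhdan--Lusztig $R$-polynomial (see \S\ref{ss:basic}). One has $Q(n)\le f(n)$, and it is suggested in \cite{ELPSW} that equality may hold. Our first theorem confirms this.

\begin{theorem}\label{thm:A}
For every $n\ge1$ we have $f(n)=Q(n)$. If $n=2^m$, then $[x_m,y_m]$ is the only interval with $d$-invariant $m2^{m-1}$. In particular, it is the only hypercube of maximal dimension.
\end{theorem}

Our second theorem evaluates this common maximum. Throughout the paper, $k=\lfloor\log_2 n\rfloor$ and
\[
U(n)=\frac{(k-1)n}{2}+\frac{n^2}{2^{k+1}} .
\]
Thus $2U(n)/n$ interpolates $\log_2 n$ linearly between consecutive powers of $2$.

\begin{theorem}\label{thm:B}
For every $n\ge 1$ we have
\[
U(n)-8\sqrt n\le Q(n)\le U(n).
\]
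Moreover:
\begin{enumerate}
\item $Q(n)=U(n)$ if and only if $U(n)$ is an integer, that is, if and only if $n=1$ or $2^{\lfloor k/2\rfloor+1}$ divides $n$.
\item If $\eps>0$ and $1+\eps\le n/2^k\le 2-\eps$, then $U(n)-Q(n)=O(\eps^{-2}\log n)$, with an absolute implied constant.
\item If $n=2^k+r$ with $1\le r\le 2^{\lfloor k/2\rfloor-2}$, then $U(n)-Q(n)\ge r/7000$.
\end{enumerate}
\end{theorem}

Part (1) gives the exact value for a set of integers with gaps $O(\sqrt n)$. For instance, $Q(12)=21$, $Q(24)=54$ and $Q(40)=105$. It is natural to guess that $Q(n)=\lfloor U(n)\rfloor$ for all $n$. Part (3) disproves this, and shows that the order $\sqrt n$ of the error term cannot be lowered. We do not obtain a closed formula valid for every $n$, and we do not know whether the logarithm in (2) is needed.

\subsection{Background}

Klein's proof attaches to each hypercube a graph on $n$ vertices with a good edge-labelling (see \S\ref{ss:gel}). It then applies the bound $\frac n2\log_2n$ of Mehrabian, Mitsche and Pra{\l}at \cite{MMP} for the number of edges of such a graph. The quantity $U(n)$ occurs as an intermediate bound in their proof. So the inequality $Q(n)\le U(n)$, although not stated in \cite{Klein}, follows from these two papers, and we do not claim it as new. We reprove it by means of an identity, which is what we need for uniqueness and for part (3). Klein's argument is specific to hypercubes and does not bound $f(n)$.

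For $n$ not a power of $2$, the value $Q(10)=16$ is obtained in \cite{Klein} from an example in the supplementary material of \cite{ELPSW}. We know of no earlier construction that comes within $o(n)$ of $U(n)$ for general $n$.

Our way of building a hypercube one simple reflection at a time is close to the magic words of Elek \cite{Elek}. He conjectures that every hypercube comes from such a word. We do not address that conjecture: from a given interval we produce a hypercube of the right dimension, which may have other endpoints.

\subsection{Methodology}

Both $Q(n)$ and $f(n)$ turn out to be the best score in a one-player game with subintervals of $\{0,\dots,n-1\}$. It is an ordered relative of the game with integers used in \cite{MMP}. The reduction to the game is in \S\ref{sec:game}, and its main point is to run the recursion for $d_{x,y}$ in a carefully chosen order. In \S\ref{sec:big} we construct good plays. In \S\ref{sec:obstr} we bound all plays by counting paths. In \S\ref{sec:appl} we give two applications.

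\section{A merging game}\label{sec:game}

In this section we define the game and prove the equality $f(n)=Q(n)$.

\subsection{Basic properties}\label{ss:basic}

We let $S_n$ act on $[n]=\{0,\dots,n-1\}$. Let $s=(i-1,i)$ be a simple transposition. We call $s$ an \emph{ascent} of $z$ if $z(i-1)<z(i)$, equivalently $zs>z$, and a \emph{descent} otherwise. Write $z^-$ and $z^+$ for the smaller and the larger of $z,zs$. By the lifting property \cite[Proposition 2.2.7]{BB}, the maps $z\mapsto z^{\pm}$ preserve the Bruhat order.

For $0\le i,h\le n$ put $E_z(i,h)=\#\{j<i\mid z(j)\ge h\}$. Then $x\le y$ if and only if $E_x\le E_y$ entrywise \cite[Theorem 2.1.5]{BB}.

For $x\le y$ the polynomial $R_{x,y}(q)$ is monic of degree $\ell=\ell(y)-\ell(x)$, and $d_{x,y}$ is minus its coefficient of $q^{\ell-1}$. We use two facts, both recalled in \cite[\S3.3]{ELPSW}. First, $d_{x,x}=0$, and if $x\le y$ and $ys<y$ then
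\begin{equation}\label{eq:rec}
d_{x,y}=\begin{cases}
d_{xs,ys}&\text{if } xs<x,\\
d_{x,ys}&\text{if } xs>x \text{ and } xs\le ys,\\
d_{x,ys}+1&\text{if } xs>x \text{ and } xs\not\le ys.
\end{cases}
\end{equation}
Second, if $[x,y]$ is a hypercube then $R_{x,y}=(q-1)^{\ell}$ by \cite[Theorem 6.3]{Brenti}, so $d_{x,y}$ is its dimension. In particular $Q(n)\le f(n)$.

\begin{definition}
A \emph{row} is a sequence $(I_0,\dots,I_{n-1})$ of nonempty sets of consecutive elements of $[n]$, which we call \emph{segments}. We refer to the elements of a segment as \emph{letters}, and to the indices as \emph{places}. If $I_{i-1}$ and $I_i$ are disjoint, two moves are allowed:
\begin{itemize}
\item a \emph{swap} exchanges $I_{i-1}$ and $I_i$;
\item a \emph{merge} replaces both by the smallest segment containing $I_{i-1}\cup I_i$.
\end{itemize}
A \emph{play} is a finite sequence of moves starting from $(\{0\},\dots,\{n-1\})$. We denote by $g(n)$ the largest number of merges in a play, and we set $g(0)=0$.
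\end{definition}

\subsection{From plays to hypercubes}

\begin{lemma}\label{lem:double}
Let $X=[u,v]$, and suppose that $s$ is an ascent of all elements of $X$, or a descent of all of them. Then $Xs$ is an interval isomorphic to $X$, and $X\cup Xs$ is an interval isomorphic to $X\times\{0<1\}$.
\end{lemma}

\begin{proof}
Left multiplication by the longest element reverses the order, so we may assume that $s$ is an ascent. If $z\in[u,vs]$, then $u\le z^-\le v$, so $z\in X\cup Xs$. Conversely, $z\in X\cup Xs$ gives $u\le z^-\le z\le z^+\le vs$. Hence $X\cup Xs=[u,vs]$.

Let $z,z'\in X$. Applying the maps $z\mapsto z^\pm$ shows that the relations $z\le z'$, $z\le z's$ and $zs\le z's$ are equivalent. The relation $zs\le z'$ is impossible, since it would put in $X$ an element with descent $s$. Thus $[u,vs]\cong X\times\{0<1\}$, and $Xs$ is its upper face.
\end{proof}

\begin{prop}\label{prop:play}
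If a play has $\mu$ merges and ends at $(I_0,\dots,I_{n-1})$, then there is a hypercube $X$ of dimension $\mu$ with $z(j)\in I_j$ for all $z\in X$ and all $j$. In particular $g(n)\le Q(n)$.
\end{prop}

\begin{proof}
Start with $X=\{\mathrm{id}\}$. When a move is made at places $i-1,i$, the two segments are disjoint, so Lemma~\ref{lem:double} applies to $s=(i-1,i)$. Replace $X$ by $Xs$ for a swap, and by $X\cup Xs$ for a merge.
\end{proof}

\subsection{From intervals to plays}

Let $x\le y$ and $D=E_y-E_x\ge0$. The function $D$ vanishes on the boundary of its domain, and
\begin{equation}\label{eq:step}
D(j+1,h)-D(j,h)=\one(y(j)\ge h)-\one(x(j)\ge h).
\end{equation}

\begin{definition}
A \emph{window} for $(x,y)$ at $j\in[n]$ is a segment $\{a,\dots,b-1\}$ that contains $x(j)$ and $y(j)$ and satisfies $D(j,a)=D(j,b)=0$. By \eqref{eq:step}, the last condition may be replaced by $D(j+1,a)=D(j+1,b)=0$. The segment $[n]$ is a window at $j$, and so is the intersection of two windows at $j$. We denote the smallest one by $W_j$.
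\end{definition}

In the next lemma, primes refer to the pair $(x',y')$.

\begin{lemma}\label{lem:reduce}
Let $x<y$. There are $s=(i-1,i)$ and $x'\le y'$ such that $D'\le D$, $D'\ne D$, $W'_j=W_j$ for $j\ne i-1,i$, and one of the following holds.
\begin{itemize}
\item[(S)] $(x,y)=(x's,y's)$ and $d_{x,y}=d_{x',y'}$. The windows $W_{i-1},W_i$ are disjoint, $W'_{i-1}\subseteq W_i$ and $W'_i\subseteq W_{i-1}$.
\item[(M)] $(x,y)=(x',y's)$ and $d_{x,y}=d_{x',y'}+1$. We have $W_{i-1}=W_i\supseteq W'_{i-1}\cup W'_i$, and $\max W'_{i-1}<\min W'_i$.
\item[(N)] $d_{x,y}=d_{x',y'}$ and $W_{i-1}=W_i\supseteq W'_{i-1}\cup W'_i$. Moreover $s$ is an ascent of both $x'$ and $y'$, or a descent of both.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i-1$ be the largest place with $x(i-1)<y(i-1)$. Since $D(n-1,\cdot)\ge 0=D(n,\cdot)$, equation \eqref{eq:step} gives $x(n-1)\ge y(n-1)$. So $i\le n-1$ and $x(i)\ge y(i)$. By \eqref{eq:step},
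\begin{equation}\label{eq:peak}
D(i-1,\cdot)\le D(i,\cdot),\qquad D(i+1,\cdot)\le D(i,\cdot),
\end{equation}
and the first inequality is strict somewhere.

Cut $[n]$ between $h-1$ and $h$ at each zero $h$ of $D(i,\cdot)$. By \eqref{eq:step}, $D(i,h)>0$ when $x(i-1)<h\le y(i-1)$ and when $y(i)<h\le x(i)$. Hence each of $W_{i-1}$ and $W_i$ is one of the resulting pieces. In particular they are equal or disjoint.

It cannot happen that $s$ is a descent of $x$ and an ascent of $y$, for then $x(i)<x(i-1)<y(i-1)<y(i)$. Two cases remain. In both, $D'(j,\cdot)=D(j,\cdot)$ for $j\neq i$, and $W'_j=W_j$ for $j\ne i-1,i$.

\smallskip\noindent
\emph{Case 1: $s$ is an ascent of both $x$ and $y$, or a descent of both.} Put $(x',y')=(xs,ys)$. Then $x'\le y'$, and $d_{x',y'}=d_{x,y}$ by \eqref{eq:rec}. We have
\[
D'(i,\cdot)=D(i-1,\cdot)+D(i+1,\cdot)-D(i,\cdot),
\]
so $D'\le D$ and $D'\ne D$ by \eqref{eq:peak}. Since $0\le D'\le D$, the function $D'(i,\cdot)$ vanishes wherever $D(i,\cdot)$ does. Therefore $W_i$ is a window for $(x',y')$ at $i-1$, and $W_{i-1}$ is one at $i$. We obtain (S) if $W_{i-1}$ and $W_i$ are disjoint, and (N) if they are equal.

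\smallskip\noindent
\emph{Case 2: $s$ is an ascent of $x$ and a descent of $y$.} Put $(x',y')=(x,ys)$. Then $x'\le y'<y$, so $0\le D'\le D$ and $D'\neq D$. As $x$ and $y$ order the places $i-1,i$ oppositely, $W_{i-1}$ and $W_i$ are not disjoint. Hence they are equal, and this segment is a window for $(x',y')$ at both places. If $xs\le ys$, then \eqref{eq:rec} gives (N).

Suppose that $xs\not\le ys$, so that $d_{x,y}=d_{x',y'}+1$. The function $E_{xs}-E_x$ is the indicator of the points $(i,h)$ with $x(i-1)<h\le x(i)$. So $D'(i,h)=0$ for one such $h$. By \eqref{eq:step} for $D'$, the inequality $D'(i-1,h)\ge0$ forces $y'(i-1)<h$, and $D'(i+1,h)\ge0$ forces $y'(i)\ge h$. Thus $\{0,\dots,h-1\}$ is a window for $(x',y')$ at $i-1$, and $\{h,\dots,n-1\}$ is one at $i$. This gives (M).
\end{proof}

\begin{theorem}\label{thm:equal}
For all $x\le y$ in $S_n$ there is a play with $d_{x,y}$ merges whose final row satisfies $I_j\subseteq W_j$ for all $j$. Consequently $f(n)=Q(n)=g(n)$.
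\end{theorem}

\begin{proof}
We use induction on the sum of the entries of $D$. If $x=y$, swaps produce the row with $I_j=\{x(j)\}$. Otherwise take the play for the pair $(x',y')$ of Lemma~\ref{lem:reduce}. At places $i-1,i$, append a swap in case (S), a merge in case (M), and nothing in case (N). The lemma shows that the move is allowed and that $I_j\subseteq W_j$ afterwards. Hence $f(n)\le g(n)$, and we already know that $g(n)\le Q(n)\le f(n)$.
\end{proof}

\section{Big hypercubes for every $n$}\label{sec:big}

In this section we prove the lower bounds on $Q(n)=g(n)$ in Theorem~\ref{thm:B}. Note that $g$ is nondecreasing.

\subsection{Profiles}

\begin{definition}
A \emph{profile} is a finite sequence $u$ of nonnegative integers, and $|u|$ is its sum. Consider the plays on $|u|$ letters whose final row can be cut into consecutive \emph{layers} of lengths $u_1,u_2,\dots$, each consisting of pairwise disjoint segments. We denote by $G(u)$ the largest number of merges in such a play.
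\end{definition}

Zero entries do not affect $G$, and $G(1,\dots,1)=g(n)$ when there are $n$ ones.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item If $u$ and $c$ have the same length, then $G(u+c)\ge G(u)+G(c)$.
\item If $u'$ is obtained from $u$ by replacing an entry $u_j$ by a profile $c$ with $|c|=u_j$, then $G(u')\ge G(u)+G(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), carry out one play on the first $|u|$ letters and the other on the remaining letters. Segments from different plays are disjoint, so swaps can interleave the layers.

For (2), use swaps to sort the $j$-th layer increasingly, say as $J_0,J_1,\dots$. Now imitate the play for $c$ inside this layer, representing $\{p,\dots,p'\}$ by the smallest segment containing $J_p\cup J_{p'}$. This preserves disjointness and is compatible with both moves.
\end{proof}

As $G(1,1)=1$, the lemma gives
\begin{equation}\label{eq:cons}
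G(l,l')\ge\min(l,l'),\qquad g(|u|)\ge G(u)+\sum_j g(u_j).
\end{equation}
Hence $g(l)\ge\lfloor l/2\rfloor+g(\lfloor l/2\rfloor)+g(\lceil l/2\rceil)$. By induction on $a$, we deduce that for all $a,l\ge0$
\begin{equation}\label{eq:crude}
2g(2^a)\ge a2^a,\qquad 2g(l)\ge al-2^a+1 .
\end{equation}
The first inequality recovers the dimension found in \cite{ELPSW}.

\subsection{The exact values}

\begin{lemma}\label{lem:matrix}
Let $1\le N\le M\le 2N$. There is an $M\times M$ matrix with entries in $\{1,2\}$, and all row and column sums equal to $2N$, with the following property. For each entry $2$, the sum of the entries above it or the sum of the entries to its left is even.
\end{lemma}

\begin{proof}
Put $\nu=M-N$ and $H=\lfloor M/2\rfloor$, so that $0\le\nu\le H$. We need exactly $2\nu$ ones in each row and column. Take the $H\times H$ matrix whose $(i,j)$ entry is $1$ if $j-i$ is congruent to one of $0,\dots,\nu-1$ modulo $H$, and $2$ otherwise. Replace each entry by a constant $2\times2$ block.

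If $M$ is odd, make two further changes. Replace the first $\nu$ diagonal blocks, which consist of ones, by $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Then add a last row and a last column, each consisting of $2\nu$ ones followed by twos.

In both cases each row and column has $2\nu$ ones. For an entry $2$ on or above the diagonal, the ones above it come in adjacent pairs. For an entry $2$ below the diagonal, the same is true of the ones to its left.
\end{proof}

\begin{prop}\label{prop:exact}
If $1\le N\le M\le 2N$, then $g(2NM)\ge 4Mg(N)+M^2$.
\end{prop}

\begin{proof}
Take the matrix of Lemma~\ref{lem:matrix}. Call a cell with entry $2$ \emph{even} or \emph{odd} according to the parity of the sum above it. There are $M(2N-M)$ such cells in all. Split the letters into $M$ consecutive groups of size $2N$, one for each column.

In each group, play optimally on the lower half and on the upper half. This takes $2g(N)$ merges. Interleave the two results, so as to get $N$ consecutive pairs, each consisting of a lower and an upper segment. Assign these $2N$ segments in order to the cells of the column from top to bottom, giving each cell as many segments as its entry. The pairs that lie within one cell are exactly the even cells. Merge all the other pairs.

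Segments from different columns are disjoint, so swaps can put the cells in reading order. Consider the $2N$ segments now assigned to one row of the matrix. They are disjoint and increasing, except that the two segments of an odd cell may overlap. Split them into $N$ consecutive pairs. An odd cell has an even sum to its left, so it is one of these pairs. Merge all the pairs that are not odd cells. Segments in different pairs are still disjoint. We can therefore move the first members of the pairs in front of the second members, and obtain two layers of length $N$. As in Lemma~\ref{lem:rules}(2), these allow $2g(N)$ further merges.

The total number of merges is $4Mg(N)+2MN-M(2N-M)=4Mg(N)+M^2$.
\end{proof}

\begin{cor}\label{cor:exact}
If $U(n)$ is an integer, then $g(n)\ge U(n)$.
\end{cor}

\begin{proof}
Let $n>1$. The number $U(n)$ is an integer when $2^{k+1}$ divides $n((k-1)2^k+n)$. This happens if and only if $2^{k+1}\mid n^2$, that is, $2^{\lfloor k/2\rfloor+1}\mid n$.

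If $k$ is odd, then $n=2NM$ with $N=2^{(k-1)/2}$ and $N\le M<2N$. Proposition~\ref{prop:exact} and \eqref{eq:crude} give $g(n)\ge (k-1)MN+M^2=U(n)$. If $k$ is even, the previous case applies to $n/2$, and $g(n)\ge 2U(n/2)+n/2=U(n)$.
\end{proof}

\begin{example}
For $N=2$ and $M=3$ the matrix is $\left(\begin{smallmatrix}1&2&1\\2&1&1\\1&1&2\end{smallmatrix}\right)$. Following Proposition~\ref{prop:play}, we obtain the hypercube $[x,y]$ of dimension $21$ in $S_{12}$ with
\[
x=(0,6,4,8,2,5,1,10,3,9,7,11),\qquad y=(11,5,7,3,9,1,6,2,10,4,8,0).
\]
Here $\ell(x)=20$ and $\ell(y)=41$.
\end{example}

\subsection{Arbitrary $n$}

Let $u^{(2)}=(u_1,u_1,u_2,u_2,\dots)$ and $K(u)=G(u^{(2)})$. Lemma~\ref{lem:rules} and \eqref{eq:cons} give
\begin{equation}\label{eq:K}
\begin{gathered}
K(u+c)\ge K(u)+K(c),\qquad K(u^{(2)})\ge K(2u)+2|u|,\\
g(2|u|)\ge K(u)+2\sum_j g(u_j).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:brick}
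Let $c$ be a profile.
\begin{enumerate}
\item If all $c_j\le2$, then $K(c)\ge 2g(|c|)+\#\{j\mid c_j=1\}$.
\item If all $c_j\le 2J$ and $|c|=J2^a$ for an integer $J\geq1$, then
\[
K(c)\ge (a-1)|c|+2\sum_j\min(c_j,J).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The profile $(2,\dots,2)$ with $|c|$ entries has $G\ge 2g(|c|)$ by Lemma~\ref{lem:rules}(1). In case (1), we obtain $c^{(2)}$ from it by inserting zeros and replacing $\#\{j\mid c_j=1\}$ of its entries by $(1,1)$. Each replacement gains one merge.

For (2), list the indices $j$ in order, repeating $j$ exactly $c_j$ times, and deal this list cyclically into $J$ piles. This writes $c$ as a sum of $J$ profiles with entries at most $2$ and sum $2^a$. The $j$-th entry is nonzero in $\min(c_j,J)$ of them. A summand with $z$ nonzero entries has $2z-2^a$ ones, so it has $K\ge (a-1)2^a+2z$ by (1) and \eqref{eq:crude}. Now add these bounds.
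\end{proof}

\begin{prop}\label{prop:sqrt}
For all $n\ge1$ we have $g(n)\ge U(n)-8\sqrt n$.
\end{prop}

\begin{proof}
We may assume $n\ge4$. Put $a=\lfloor k/2\rfloor$, $b=k-a$, $A=2^a$ and $B=2^b$. Write
\[
w=\lfloor n/2\rfloor=JA+\rho=HB+\sigma,\qquad 0\le\rho<A,\quad 0\le\sigma<B.
\]
Then $B/2\le J<B$ and $A/2\le H<A$. Let $u=(B,\dots,B,\sigma)$, with $H$ entries equal to $B$. Since $\rho<2H$, there is $c'\in\{0,1,2\}^{H+1}$ with last entry $0$ and $|c'|=\rho$.

The profile $c=u-c'$ has sum $JA$ and entries at most $2J$. For $j\le H$ we have $\min(c_j,J)\ge J-c'_j$. Lemma~\ref{lem:brick} and \eqref{eq:crude} give
\[
K(c)\ge(a-1)JA+2HJ-2\rho,\qquad K(c')\ge a\rho-A .
\]
Also $2\sum_jg(u_j)\ge bw-B$ by \eqref{eq:crude}. By \eqref{eq:K},
\[
g(n)\ge g(2w)\ge (k-1)w+2HJ-2A-B.
\]
On the other hand,
\[
U(n)=\frac{(k-1)n}2+2\cdot\frac n{2A}\cdot\frac n{2B}\le (k-1)\Bigl(w+\frac12\Bigr)+2(J+1)(H+1).
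\]
Hence $U(n)-g(n)\le 4A+3B+(k-5)/2$. This is at most $8\sqrt n$, because $4A+3B\le 7.1\sqrt n$ and $(k-5)/2\le0.9\sqrt n$.
\end{proof}

Away from the powers of $2$ there is enough freedom in Lemma~\ref{lem:brick} to handle the binary digits of $n$ one at a time.

\begin{prop}\label{prop:log}
If $\xi=n/2^k$ lies in $[1+\eps,2-\eps]$, then $U(n)-g(n)=O(\eps^{-2}\log n)$.
\end{prop}

\begin{proof}
Put $J=\lceil2/\eps\rceil$ and $L=2J+2$. Let $B=2^b$ be the least power of $2$ with $B\ge5L/\eps$, so that $B=O(\eps^{-2})$. If $k<2b$, then $\sqrt n\le B$ and Proposition~\ref{prop:sqrt} suffices. So assume that $a=k-b\ge b$.

For $b\le t\le a$ let $H_t=\lfloor\xi2^{t-1}\rfloor$, and let $w=BH_a$. Then $H_{t+1}\in\{2H_t,2H_t+1\}$ and $0\le n/2-w<B$. Since $H_t\ge(\xi-2/B)2^{t-1}\ge(1+\eps/2)2^{t-1}$, we have
\begin{equation}\label{eq:slack}
1+\eps/2\le 2^t/H_t\le 2-\eps/2 .
\end{equation}
If $c\in\{J',\dots,2J'\}^{H_t}$ has sum $J'2^t$, then Lemma~\ref{lem:brick}(2) gives
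\begin{equation}\label{eq:gain}
K(c)\ge(t-1)|c|+2J'H_t\ge(t-1+\xi)|c|-2J'.
\end{equation}

We claim that for $b\le t\le a$ there is $u\in\{0,\dots,L\}^{H_t}$ with
\begin{equation}\label{eq:claim}
|u|\equiv w \pmod{2^t},\qquad K(u)\ge(t-1+\xi)|u|-Lt .
\end{equation}
For $t=b$ take $u=0$. Given $u$ for some $t<a$, choose $J'\in\{J,J+1\}$ with $|u|+J'2^t\equiv w\pmod{2^{t+1}}$. Consider the profiles $c\in\{J',\dots,2J'\}^{H_t}$ such that all entries of $u+c$ are even. As $|u|$ is even, their sums include every even number between $(J'+1)H_t$ and $(2J'-1)H_t$. By \eqref{eq:slack} we can therefore choose one with $|c|=J'2^t$.

Let $u'=(\tfrac12(u+c))^{(2)}$, with a zero appended if $H_{t+1}$ is odd. Its entries are at most $L$, and $|u'|=|u|+|c|$. By \eqref{eq:K} and \eqref{eq:gain},
\[
K(u')\ge K(u)+K(c)+|u'|\ge(t+\xi)|u'|-L(t+1).
\]
This proves the claim.

Now take $u$ as in \eqref{eq:claim} for $t=a$, and let $c=(B,\dots,B)-u$. Then $|c|=w-|u|=J'2^a$ for an integer $J'$. The entries of $c$, and hence their mean $J'2^a/H_a$, lie in $[B-L,B]$. It follows that $B\ge J'\ge (B-L)/2\ge 2L/\eps$. So each entry is within $J'\eps/2$ of the mean, and lies in $[J',2J']$ by \eqref{eq:slack}. Combining \eqref{eq:K}, \eqref{eq:gain} and \eqref{eq:claim}, we get
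\[
g(n)\ge g(2w)\ge K(u)+K(c)+2H_a\,g(B)\ge(k-1+\xi)w-La-2B.
\]
As $U(n)=(k-1+\xi)n/2$, we conclude that $U(n)-g(n)\le (k+3)B+Lk$.
\end{proof}

\section{Obstructions and rigidity}\label{sec:obstr}

In this section we fix a play on $n$ letters with $\mu$ merges. We express $U(n)-\mu$ as a sum of nonnegative terms, and use this to finish the proofs of both theorems.

\subsection{Counting paths}

We think of the entries of the row as \emph{tokens}. A swap only moves tokens. A merge destroys two tokens and creates two new ones, each of which is a \emph{child} of both old ones. There are $n$ initial tokens, $n$ final tokens, and $n+2\mu$ tokens in all.

A \emph{path} $\gamma$ is a sequence of tokens, each a child of the preceding one, and $|\gamma|$ is its number of steps. It is \emph{complete} if it goes from an initial token to a final token. For a token $e$, we write:
\begin{itemize}
\item $I_e$ for its segment, which grows along paths;
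\item $P_e\subseteq I_e$ for the set of letters whose initial token has a path to $e$;
\item $F_e$ for the set of places of the final tokens to which $e$ has a path;
\item $\widehat F_e$ for the smallest segment containing $F_e$.
\end{itemize}

\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item There is at most one path between two given tokens.
\item The descendants of an initial token form a binary tree. Its leaves occur in the final row in the order determined by putting left children before right children.
\item If no path joins $e$ and $e'$, then $I_e\times F_e$ is disjoint from $I_{e'}\times F_{e'}$, and $P_e\times\widehat F_e$ is disjoint from $P_{e'}\times\widehat F_{e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two paths have the same end and that neither is a terminal part of the other. Traced backwards, they separate at the two parents of some token. These parents have disjoint segments, and hence so do the starting tokens of the two paths. This proves (1) and the first half of (3).

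The descendants of an initial token all contain its letter, so two of them are never swapped or merged with each other. This proves (2). The second half of (3) follows from (2), applied to a letter in $P_e\cap P_{e'}$.
\end{proof}

Starting from $e$, pass repeatedly to a uniformly random parent until an initial token is reached, and let $X_e$ be the number of steps. Define $Y_e$ independently in the same way, using children. By Lemma~\ref{lem:paths}(1),
\[
|P_e|=\E\,2^{X_e},\qquad |F_e|=\E\,2^{Y_e}.
\]
A complete path $\gamma$ through $e$ is traced by the two walks with probability $2^{-|\gamma|}$. Summing over the initial tokens, and then over the other tokens, gives
\begin{equation}\label{eq:kraft}
\sum_\gamma2^{-|\gamma|}=n,\qquad\sum_\gamma|\gamma|2^{-|\gamma|}=2\mu .
\end{equation}
Here and below $\gamma$ runs over the complete paths. Their number $\Gamma$ is at most $n^2$.

Let $\psi(j)=2^j-1-j$. On the integers, $\psi$ vanishes at $0$ and $1$ and is at least $1/2$ elsewhere. Put
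\[
\Lambda=\sum_\gamma2^{-|\gamma|}\psi(|\gamma|-k),\qquad \Omega=\frac{n^2-\Gamma}{2^k}.
\]

\begin{prop}\label{prop:identity}
We have $2(U(n)-\mu)=\Lambda+\Omega$. In particular $g(n)\le U(n)$.
\end{prop}

\begin{proof}
By \eqref{eq:kraft}, $\Lambda=\Gamma/2^k+(k-1)n-2\mu$. Both $\Lambda$ and $\Omega$ are nonnegative.
\end{proof}

\subsection{Uniqueness of the dyadic hypercube}

\begin{prop}\label{prop:unique}
If $n=2^m$ and $d_{x,y}=m2^{m-1}$, then $(x,y)=(x_m,y_m)$.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:equal} gives a sequence of pairs, leading from some $(z,z)$ to $(x,y)$ by steps of types (S), (M) and (N), together with a play having $U(n)$ merges. By Proposition~\ref{prop:identity}, $\Gamma=n^2$ and all complete paths have length $m$ or $m+1$. By \eqref{eq:kraft} they all have length $m$. So each token $e$ has a well-defined depth $t$, with $|P_e|=2^t$ and $|F_e|=2^{m-t}$.

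At every stage, the token $e$ in place $j$ satisfies $P_e\subseteq W_j$, where $W_j$ is the window of the current pair. We claim that equality holds. This is true at the last stage, where $P_e=[n]$. Going backwards, it is preserved by steps (S) and (N), since the window of a token can only shrink. In a step (M), the sets $P_e$ of the two parents partition $W_i$ and lie in the disjoint subsets $W'_{i-1},W'_i$ of $W_i$. So equality is preserved here too. Moreover, the left parent receives the lower half of $W_i$ and the right parent the upper half.

Write the elements of $[n]$ as binary strings of length $m$. By the previous paragraph, $P_e$ is the set of strings with a certain prefix $\pi_e$ of length $m-t$. By Lemma~\ref{lem:paths}(2), $F_e$ is the set of strings with a certain prefix $\phi_e$ of length $t$. In a merge, the parents have prefixes $(\pi0,\phi),(\pi1,\phi)$ and the children have prefixes $(\pi,\phi0),(\pi,\phi1)$, in left-to-right order.

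We now show, going forwards, that the current pair $(u,v)$ satisfies
\begin{equation}\label{eq:bits}
u(j)=\pi_e\,\rev(\phi_e),\qquad v(j)=\pi_e\,\overline{\rev(\phi_e)},
\end{equation}
where $e$ is the token in place $j$, $\rev$ is reversal, and the bar complements all bits. This holds at the start and is preserved by a step (S). A step (M) keeps $u$ and exchanges $v(i-1)$ with $v(i)$, so it preserves \eqref{eq:bits} by the description of the prefixes. A step (N) cannot occur. Indeed, its two tokens would have the same $\pi_e$, so by \eqref{eq:bits} $s$ would be an ascent of one of $u,v$ and a descent of the other.

At the last stage $\pi_e$ is empty and $\phi_e=j$. Thus $x=x_m$ and $y=y_m$.
\end{proof}

\subsection{A packing obstruction}

The idea of the next proof is to cut a nearly optimal play in the middle. This gives $n$ disjoint subsets of $[n]^2$, most of which nearly contain a rectangle of size $2^a\times2^b$, where $a+b=k$. For small $r$ only $2^k$ such rectangles fit. We exploit this through the classical count of residue classes for packing bricks in a box (compare \cite{deBruijn}).

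\begin{prop}\label{prop:loss}
If $n=2^k+r$ with $1\le r\le2^{\lfloor k/2\rfloor-2}$, then $U(n)-\mu\ge r/7000$.
\end{prop}

\begin{proof}
Put $a=\lfloor k/2\rfloor$, $b=k-a$, $A=2^a$, $B=2^b$ and $\theta=1/128$. Let $\mathcal C$ be the set of tokens that satisfy $|P_e|<(2-\theta)A$ and have no child satisfying this inequality.

The number $|P_e|$ increases along paths and is the same for both children of a token. So each complete path meets $\mathcal C$ exactly once. Hence no path joins two distinct members of $\mathcal C$, and $|\mathcal C|=n$ by \eqref{eq:kraft}. With $\lambda_e=\E\,\psi(X_e+Y_e-k)$, we also have
\[
\sum_{e\in\mathcal C}|P_e||F_e|=\Gamma,\qquad\sum_{e\in\mathcal C}\lambda_e=\Lambda,\qquad \Pr(X_e+Y_e<k)\le2\lambda_e .
\]
Write $t_+=\max(t,0)$ and define
\[
\alpha_e=(1-|P_e|/A)_+\le\Pr(X_e<a),\qquad\beta_e=(1-|F_e|/B)_+\le\Pr(Y_e<b).
\]

\smallskip\noindent
\emph{Step 1.} We show that
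\begin{equation}\label{eq:small}
\sum_{e\in\mathcal C}(\alpha_e+\beta_e)\le r/8+523\Lambda .
\end{equation}
For $e\in\mathcal C$ we have $2A\Pr(X_e>a)\le|P_e|<(2-\theta)A$, so $\Pr(X_e\le a)\ge\theta/2$. By independence, $\beta_e\le4\lambda_e/\theta=512\lambda_e$. To bound the $\alpha_e$, we split $\mathcal C$ into three classes.

(i) $\Pr(Y_e\le b)\ge1/4$. Then $\alpha_e\le8\lambda_e$, so this class contributes at most $8\Lambda$.

(ii) $\Pr(Y_e>b)>3/4$ and $\alpha_e\le2\theta$. Then $|P_e||F_e|/2^k\ge\frac32(1-2\theta)\ge\frac54$. For every $e\in\mathcal C$, the number $|P_e||F_e|/2^k-1+2\lambda_e$ is nonnegative, and the sum of these numbers is at most $n^2/2^k-n+2\Lambda\le2r+2\Lambda$. So this class has at most $8(r+\Lambda)$ members, and it contributes at most $(r+\Lambda)/8$.

(iii) $\Pr(Y_e>b)>3/4$ and $\alpha_e>2\theta$. Then $e$ is not final. Let $e'$ be the token with which it merges. The map $e\mapsto e'$ is injective, and $Y_{e'}$ has the same law as $Y_e$. Since $|P_e|+|P_{e'}|\ge(2-\theta)A$, we have $|P_{e'}|\ge(1+\alpha_e/2)A$. Therefore
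\[
\kappa_{e'}:=\E\bigl[(2^{X_{e'}-a}-1)_+\bigr]\Pr(Y_{e'}>b)\ge\tfrac38\alpha_e .
\]
Summing $\kappa$ over all tokens of the play, and grouping the terms by complete paths, gives
\[
\sum_\gamma2^{-|\gamma|}\sum_{j=1}^{|\gamma|-k-1}(2^j-1)=\sum_{|\gamma|>k}2^{-|\gamma|}\psi(|\gamma|-k)\le\Lambda .
\]
So this class contributes at most $8\Lambda/3$. Adding up the contributions proves \eqref{eq:small}.

\smallskip\noindent
\emph{Step 2.} Reduce the first coordinate of $[n]^2$ modulo $A$ and the second modulo $B$. Let $\omega_e$ be the proportion of the $2^k$ residue classes that $P_e\times F_e$ misses. As $n=AB+r$, there are $(A-r)(B-r)\ge\frac9{16}2^k$ classes containing only $2^k$ points of $[n]^2$. Each of them is missed by at least $r$ of the $n$ disjoint sets $P_e\times F_e$, $e\in\mathcal C$. Thus
\begin{equation}\label{eq:miss}
\sum_{e\in\mathcal C}\omega_e\ge\frac{9r}{16}.
\end{equation}

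The segment $I_e$ meets at least $(1-\alpha_e)A$ residues modulo $A$, and $\widehat F_e$ meets at least $(1-\beta_e)B$ residues modulo $B$. Hence
\[
\omega_e\le\alpha_e+\beta_e+\frac{|I_e\setminus P_e|}{A}+\frac{|\widehat F_e\setminus F_e|}{B}.
\]
If $\alpha_e+\beta_e\le1/2$, then $|P_e|\ge A/2$ and $|F_e|\ge B/2$, and we deduce that
\[
\omega_e\le2(\alpha_e+\beta_e)+2^{1-k}\bigl(|I_e\setminus P_e|\,|F_e|+|P_e|\,|\widehat F_e\setminus F_e|\bigr).
\]
Otherwise this bound holds trivially, as $\omega_e\le1$. By Lemma~\ref{lem:paths}(3), each of the two products in the last bracket has sum at most $n^2-\Gamma$ over $\mathcal C$. Together with \eqref{eq:small} and \eqref{eq:miss}, this gives
\[
\frac{9r}{16}\le\frac r4+1046\Lambda+4\Omega\le\frac r4+2092\,(U(n)-\mu).
\]
Hence $U(n)-\mu\ge5r/33472\ge r/7000$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Theorem~\ref{thm:A} follows from Theorem~\ref{thm:equal} and Proposition~\ref{prop:unique}, since $[x_m,y_m]$ is a hypercube of dimension $U(2^m)=m2^{m-1}$ by \cite{ELPSW}. As $Q(n)=g(n)$, the displayed bounds of Theorem~\ref{thm:B} are Propositions~\ref{prop:sqrt} and \ref{prop:identity}. Parts (1), (2) and (3) follow from Corollary~\ref{cor:exact}, Proposition~\ref{prop:log} and Proposition~\ref{prop:loss}, respectively.
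\end{proof}

\section{Connections and applications}\label{sec:appl}

\subsection{Cluster varieties}

The cluster structure on the open Richardson variety $R^\circ_{x,y}$ has exactly $d_{x,y}$ frozen variables; see \cite[\S3.4]{ELPSW} and \cite[\S5]{BGL}. Our theorems therefore give the following.

\begin{cor}
The maximal number of frozen variables of an open Richardson variety for $S_n$ is $Q(n)=U(n)-O(\sqrt n)$. It is attained by a variety whose Bruhat interval is a hypercube. For $n=2^m$ it equals $m2^{m-1}$, and it is attained only by $R^\circ_{x_m,y_m}$.
\end{cor}

\subsection{Good edge-labellings}\label{ss:gel}

A labelling of the edges of a graph by real numbers is \emph{good} if each ordered pair of vertices is joined by at most one path with nondecreasing labels. Let $\gel(n)$ be the largest number of edges of a graph on $n$ vertices that has such a labelling. In \cite{MMP} it is shown that $\gel(n)=\frac n2\log_2n-O(n)$, and the second-order term is left as an open problem. Klein \cite{Klein} showed that the construction given there is not optimal for $n=10$.

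\begin{cor}
We have $U(n)-8\sqrt n\le\gel(n)\le U(n)$, and $\gel(n)=U(n)$ whenever $U(n)$ is an integer. In particular, with $\xi=n/2^k$,
\[
\gel(n)=\frac n2\log_2n-\frac n2\,(\log_2\xi-\xi+1)+O(\sqrt n).
\]
\end{cor}

\begin{proof}
By \cite[Corollary 6.1]{Klein}, $Q(n)\le\gel(n)$. The proof of \cite[Theorem 1]{MMP} shows that $\gel(n)\le U(n)$ for even $n$, and that $\gel(2n)\ge2\gel(n)+n$. As $U(2n)=2U(n)+n$, the upper bound holds for all $n$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\end{document}
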